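\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand\definand[1]{\textbf{#1}}
\newcommand\cc[1]{\mathcal{#1}}
\newcommand\V{\cc{V}}
\newcommand\K{\cc{K}}
\newcommand\rs{\mathbf{t}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Top{\mathbf{Top}}
\newcommand\Chu{\mathbf{Chu}}
\newcommand\Refl{\mathbf{Refl}}
\newcommand\op{\mathrm{op}}
\newcommand\id{\mathrm{id}}
\newcommand\ev{\mathrm{ev}}
\newcommand\refs{\sqsubset}
\newcommand\mul{\mathbin{\bullet}}
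\newcommand\lperp[1]{{}^{\bot}{#1}}

\title{An Isbell Completion Theorem for\\ Type Refinement Systems and Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Melliès and Zeilberger represent the refinement types of any functor as presheaves fixed by an Isbell-style double dualization.
When derivations are unique, double dualization is a closure operator, as in the Dedekind--MacNeille completion and in Girard's phase semantics.
We ask whether it can be made one without identifying proofs, by adjoining a set of auxiliary types.
For presheaves of topological spaces we prove that it always can.
Every small refinement system embeds in one whose reflexive presheaves form a bifibration with complete and cocomplete fibers.
Every small model of classical linear logic, additives and exponentials included, embeds fully faithfully in the facts of a phase space, so that phase semantics becomes fully complete for proofs.
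For presheaves of sets, the same statements without additives hold exactly when there is no proper class of measurable cardinals, and the statement with additives is false.
Finally, we use counterexamples to the infinite Hedetniemi conjecture to show that ZFC cannot extend the topological theorem to all finite limits and colimits.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper is about the duality for type refinement systems found by Melliès and Zeilberger \cite{mz}, and about whether it can be turned into a completion.
We start from its ingredients, writing $c;d$ for composition in diagrammatic order.

\begin{definition}
A \definand{refinement system} is a functor $\rs:\cc{D}\to\cc{T}$.
We write $P\refs A$ when $\rs(P)=A$, and $\cc{D}_c(P,Q)$ for the set of morphisms $P\to Q$ over $c$, called the \definand{derivations} of the judgment $(P,c,Q)$.
\end{definition}

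\begin{definition}
For $B\in\cc{T}$, the \definand{slice} $B^+=\rs\downarrow B$ has objects $(P\refs A,\ c:A\to B)$, and the \definand{coslice} $B^-=B\downarrow\rs$ has objects $(d:B\to C,\ R\refs C)$.\footnote{In \cite{mz} the notation $B^-$ is used for the opposite category.}
They are paired by
$$H_B((P,c),(d,R))=\cc{D}_{c;d}(P,R).$$
The \definand{dual} of a presheaf $\phi$ on $B^+$ is the functor $\phi^\bot$ on $B^-$ which sends $k$ to the set of natural maps $\phi\to H_B(-,k)$.
The dual $\lperp\psi$ of a functor $\psi$ on $B^-$ is defined symmetrically.
\end{definition}

\noindent
Each $Q\refs B$ has a positive representation $Q^+(P,c)=\cc{D}_c(P,Q)$ and a negative one $Q^-(d,R)=\cc{D}_d(Q,R)$.
The main theorem of \cite{mz} is that each is the dual of the other.
So $Q^+$ is \emph{reflexive}, meaning that the canonical map to its double dual is invertible.
It follows that the pushforward $cP$ of $P$ along $c$, if it exists, satisfies
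\begin{equation}\label{eqn:neg}
(cP)^+\ \cong\ \lperp{((c^-)^*P^-)}\ \cong\ \lperp{((c^+P^+)^\bot)},
\end{equation}
where $(c^-)^*$ is restriction and $c^+$ is left Kan extension along the functors induced by $c$.
The two formulas on the right make sense even when $cP$ does not exist, and in \cite{mz} the first is proposed as a substitute for missing strongest postconditions in Hoare Logic.
The natural condition under which such formulas supply the missing types is the following.

\begin{definition}\label{defn:complete}
A small refinement system is \definand{Isbell-complete} if every dual $\lperp\psi$ is reflexive.
\end{definition}

If each judgment has at most one derivation, as in traditional Hoare Logic, this is automatic, because dualization is then a Galois connection.
The same mechanism produces the Dedekind--MacNeille completion of a poset and its extension to faithful functors \cite{herrlich,garner}.
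It also produces the phase semantics of linear logic \cite{girard}, where a formula denotes a \emph{fact}, a set of contexts equal to its double negation, and it persists for predicates with values in a quantale \cite{gjst}.

With several proofs of a judgment the mechanism breaks down.
Take a group $G$ of order four, seen as a refinement system $G\to 1$.
The dual of a free $G$-set with $n\geq1$ orbits is $G^n$, which has $4^{n-1}$ orbits.
Starting from two orbits, the successive duals have $4$, $64$ and $4^{63}$.
Isbell used the cyclic group of order four \cite{isbell68} to give a negative answer to Lambek's question \cite{lambek}, whether every small category has a completion in the manner of Dedekind.
Reflexive presheaves are now known to have almost no limits or colimits in general \cite{al}, and one response has been to change the notion of limit \cite{ph}.
The linear sequent calculus, the other running example of \cite{mz}, is no better behaved (Example~\ref{ex:linear}).

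The group example suggests that the given types may simply be too few.
We therefore ask whether a \emph{set} of auxiliary types can be adjoined, leaving the old derivations and connectives intact, so that the enlarged system is Isbell-complete.
The difficulty is that new types bring new presheaves, whose duals must be reflexive too.
The answer depends on which connectives are to be kept, and on whether presheaves take values in sets or in topological spaces.
Write (M) for the statement that the measurable cardinals do not form a proper class.
The table gives the status of the assertion that such an extension always exists.
\begin{center}
\begin{tabular}{l|c|c}
structure to be preserved & sets & spaces\\\hline
pullbacks and pushforwards; multiplicatives and exponentials & equivalent to (M) & true\\
finite products and coproducts; all of linear logic & false & true\\
all finite limits and colimits & false & false if $V=L$
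\end{tabular}
\end{center}
In particular, Girard's completeness theorem has a version for proofs: there is one phase space in which the morphisms between the facts interpreting two formulas are exactly the proofs of the corresponding sequent.

Section~\ref{sec:prelim} translates the problem into one about density and codensity.
Section~\ref{sec:completing} proves the completion theorem for refinement systems (Theorem~\ref{thm:main}), and Section~\ref{sec:phase} proves soundness and full completeness of phase semantics (Theorem~\ref{thm:phase}).
Section~\ref{sec:obstructions} establishes the negative entries of the table and the necessity of (M).
The constructions combine three older ideas, which we discuss where they are used: Isbell's theorem on codense categories of sets, the idempotence of profinite completion on topological algebras, and the Chu construction over presheaves as employed by Hyland and Shulman.

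\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic conventions and definitions}

We work in ZFC.
Measurable cardinals are uncountable.
For infinite $\kappa$, there is a nonprincipal $\kappa^+$-complete ultrafilter if and only if there is a measurable cardinal above $\kappa$.
The statement (M) holds in the constructible universe $L$, and its negation is a large cardinal hypothesis.

Throughout, $\V$ is $\Set$ or $\Top$.
We give $\Top$ its symmetric monoidal closed structure, in which $[X,Y]$ has the topology of \emph{pointwise convergence} and a map out of $X\otimes Y$ is a separately continuous function on $X\times Y$.
A $\Top$-category is thus a category with topologized hom-sets and separately continuous composition, and enriched naturality is ordinary naturality.
Ordinary categories are regarded as $\V$-categories with discrete hom-spaces.
A refinement system over $\V$ is a $\V$-functor to an ordinary category, and the definitions of Section~\ref{sec:intro} apply to it with $\V$-valued presheaves.

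Our reference for enriched categories is \cite{kelly}.
We write $\phi*I$ and $\{\psi,J\}$ for weighted colimits and limits, and say \definand{bicomplete} when all small ones exist.
A $\V$-functor $I:\cc{A}\to\K$ with small domain is \definand{dense} if the nerve $X\mapsto\K(I-,X)$ is fully faithful.
Dually, $J:\cc{B}\to\K$ is \definand{codense} if $X\mapsto\K(X,J-)$ is fully faithful.
For bicomplete $\K$ this says that $X\to\{\K(X,J-),J\}$ is always invertible.
A full subcategory containing the image of a dense functor is dense \cite[Theorem~5.13]{kelly}.

We use the following published results.
\begin{description}
\item[Isbell's theorem.] Under (M), the category $\Set$ has a small codense full subcategory \cite{isbell60}. See \cite[\S3]{abcpr} for a short proof.
\item[Day convolution.] For a small symmetric monoidal $\V$-category $\cc{M}$, the category $[\cc{M}^\op,\V]$ is symmetric monoidal closed, the Yoneda embedding $y$ is strong monoidal, and $ym\multimap Z\cong Z(-\otimes m)$ \cite{day70}.
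If $I$ is a strong symmetric monoidal functor from $\cc{M}$ to a cocomplete symmetric monoidal closed category, then $-*I$ is strong symmetric monoidal \cite{imkelly}.
\item[Day's reflection theorem.] Let $\K$ be a full replete reflective subcategory of a closed monoidal category, containing the residuals from $X$ to $Z$ for all $X$ and all $Z\in\K$.
Then $\K$ is closed monoidal with the same residuals, its tensor is the reflection of the ambient one, and the reflector is strong monoidal \cite{day72}.
\end{description}

\subsection{Idempotent pairings}

A \definand{pairing} is a $\V$-functor $H:\cc{A}^\op\otimes\cc{B}\to\V$ with $\cc{A}$ and $\cc{B}$ small.
It induces an adjunction between $[\cc{A}^\op,\V]$ and $[\cc{B},\V]^\op$, given by
$$\phi^\bot(b)=[\cc{A}^\op,\V](\phi,H(-,b)),\qquad \lperp\psi(a)=[\cc{B},\V](\psi,H(a,-)).$$
We write $\Refl(H)$ for the $\V$-category of reflexive presheaves, and call $H$ \definand{idempotent} if every $\lperp\psi$ is reflexive.
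As with any idempotent adjunction, double dualization is then a reflection onto $\Refl(H)$, and $\Refl(H)^\op$ is equivalent to a reflective subcategory of $[\cc{B},\V]$.

\begin{definition}
A $\V$-category is \definand{bibounded} if it is bicomplete and has a small full subcategory which is both dense and codense.
\end{definition}
\noindent
It is enough to find a dense one and a codense one, since we may take their union.

\begin{proposition}\label{prop:bibounded}\leavevmode
\begin{enumerate}
\item If $H$ is idempotent, then $\Refl(H)$ is bibounded.
\item Let $\K$ be bicomplete, $I:\cc{A}\to\K$ dense and $J:\cc{B}\to\K$ codense.
Then $H=\K(I-,J-)$ is idempotent, the nerve of $I$ is an equivalence $\K\simeq\Refl(H)$, and $\K(I-,X)$ and $\K(X,J-)$ are dual to each other for every $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
A reflective subcategory of a presheaf category is bicomplete, and the reflection of the Yoneda embedding is dense because its nerve is the inclusion.
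Applying this to $\Refl(H)$ and to its opposite gives (1).

For (2), we have $\phi^\bot\cong\K(\phi*I,J-)$ and $\lperp\psi\cong\K(I-,\{\psi,J\})$.
So the adjunction of $H$ is the composite
$$[\cc{A}^\op,\V]\ \rightleftarrows\ \K\ \rightleftarrows\ [\cc{B},\V]^\op.$$
The first adjunction has an invertible counit by density, and the second an invertible unit by codensity.
Hence the composite exchanges $\K(I-,X)$ with $\K(X,J-)$, and its unit is invertible at $\K(I-,X)$.
Every $\lperp\psi$ has this form.
\end{proof}

\begin{remark}\label{rem:dm}
Define a \definand{Dedekind--MacNeille completion} of a small $\V$-category $\cc{C}$ to be a bicomplete $\V$-category in which $\cc{C}$ is full, dense and codense.
By Proposition~\ref{prop:bibounded}, it exists exactly when $\cc{C}\to1$ is Isbell-complete, and it is then the category of reflexive presheaves.
This asks more than Lambek did, since he allowed objects to be limits and colimits of arbitrary diagrams in $\cc{C}$, whereas we use the canonical ones.
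\end{remark}

\subsection{Biboundedness lifts along conservative functors}

\begin{lemma}\label{lem:transfer}
Let $\K$ be bicomplete, and let $U_s:\K\to\cc{L}_s$ be a small, jointly conservative family of $\V$-functors, each having both a left and a right adjoint.
If every $\cc{L}_s$ is bibounded, then so is $\K$.
\end{lemma}
\begin{proof}
Let $R_s$ be right adjoint to $U_s$.
Start with small codense subcategories of the $\cc{L}_s$, and apply all the $R_s$ and all the $U_s$ alternately, $\omega$ times.
This yields small full subcategories $J:\cc{B}\hookrightarrow\K$ and $\cc{B}_s\subseteq\cc{L}_s$, with $\cc{B}_s$ codense, between which $U_s\dashv R_s$ restricts.

Let $\eta:X\to TX=\{\K(X,J-),J\}$ be the canonical map.
For $Z\in\cc{L}_s$ we have
\begin{align*}
\cc{L}_s(Z,U_sTX)
&\cong[\cc{B},\V](\K(X,-),\cc{L}_s(Z,U_s-)) \tag{$U_s$ preserves limits}\\
&\cong[\cc{B}_s,\V](\K(X,R_s-),\cc{L}_s(Z,-)) \tag{$-\circ R_s\dashv-\circ U_s$}\\
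&\cong[\cc{B}_s,\V](\cc{L}_s(U_sX,-),\cc{L}_s(Z,-)) \tag{$U_s\dashv R_s$}\\
&\cong\cc{L}_s(Z,U_sX). \tag{$\cc{B}_s$ is codense}
\end{align*}
This chain sends $U_s\eta\circ z$ to $z$, so $U_s\eta$ is invertible for every $s$.
Thus $\eta$ is invertible and $\cc{B}$ is codense.
The dual argument gives a small dense subcategory.
\end{proof}

\section{Completing refinement systems}
\label{sec:completing}

\subsection{Dualizing into test presheaves}

Let $\cc{A}$ be a small ordinary category and $\Sigma$ a set of finite families $(a_i\to a)_i$ of arrows of $\cc{A}$.
A presheaf $X\in\cc{P}=[\cc{A}^\op,\V]$ is \definand{local} if $X(a)\to\prod_iX(a_i)$ is invertible for every family in $\Sigma$.
Local presheaves are closed under weighted limits.

\begin{definition}
Let $\kappa$ be an infinite cardinal.
A \definand{test} is a local presheaf whose values are discrete and of cardinality at most $\kappa$.
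We write $\cc{S}\subseteq\cc{P}$ for a small full sub-$\V$-category containing a copy of every test, and $H_\kappa:\cc{A}^\op\otimes\cc{S}\to\V$ for the pairing $H_\kappa(a,b)=b(a)$.
\end{definition}
\noindent
For this pairing, $\lperp\psi$ is the $\psi$-weighted limit of the inclusion $\cc{S}\to\cc{P}$, and so it is local.

\begin{theorem}\label{thm:closure}
The pairing $H_\kappa$ is idempotent in each of the following cases:
\begin{enumerate}
\item $\V=\Top$;
\item $\V=\Set$, (M) holds, every family in $\Sigma$ consists of one arrow, and $\kappa$ is sufficiently large.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $Y=\lperp\psi$, and let $\eta:Y\to TY=\lperp{(Y^\bot)}$ be the unit.

(1) A point $t\in TY(a)$ assigns an element $t(f)\in b(a)$ to every map $f:Y\to b$ into a test, continuously in $f$ and naturally in $b$.
The space $TY(a)$ is a subspace of the product of the discrete spaces $b(a)$ over all such $f$.
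It is therefore Hausdorff.

We claim that $\eta_a$ has dense image.
Take $t\in TY(a)$ and finitely many maps $f_j:Y\to b_j$.
Let $h:Y\to e$ be the corestriction of $\langle f_j\rangle:Y\to\prod_jb_j$ to its pointwise image.
The presheaf $e$ is discrete, with values of size at most $\kappa$.
It is also local: both $Y$ and $\prod_jb_j$ are local, and the image of a finite product of functions is the product of their images.
So $e$ is a test, and $t(h)$ is defined.
Since $h_a$ is surjective, $t(h)=h_a(x)$ for some $x\in Y(a)$.
Naturality along the projections $e\to b_j$ now gives $t(f_j)=(f_j)_a(x)=\eta_a(x)(f_j)$ for every $j$.
This proves the claim.

By a triangle identity, $\eta$ has a retraction $r$.
The continuous maps $\eta_ar_a$ and $\id$ agree on a dense subset of the Hausdorff space $TY(a)$, so they are equal.
Hence $\eta$ is invertible.

(2) The local presheaves are the presheaves on the small category $\cc{A}[\Sigma^{-1}]$.
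The evaluation functors of a presheaf category are jointly conservative and have both adjoints, and $\Set$ is bibounded by Isbell's theorem.
By Lemma~\ref{lem:transfer}, the local presheaves have a small codense subcategory.
For large $\kappa$ it consists of tests, so $\cc{S}$ is codense among local presheaves.
This says that $\eta$ is invertible for every local $Y$.
\end{proof}

\noindent
In either case we put $\K(\cc{A},\Sigma)=\Refl(H_\kappa)$, leaving $\kappa$ implicit.
Every test is the dual of a representable, by the Yoneda lemma.
Together with Proposition~\ref{prop:bibounded} this gives all that we shall need to know about the construction.

\begin{corollary}\label{cor:K}
$\K(\cc{A},\Sigma)$ is a bibounded reflective subcategory of $\cc{P}$.
It contains the tests, and each of its objects is a weighted limit of tests, hence local.
\end{corollary}

\begin{remark}
The argument for (1) is modelled on the proof that profinite completion is idempotent on topological groups, although it is not idempotent on abstract groups.
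Avery used that analogy to make a structure--semantics adjunction idempotent \cite[Chapter~9]{avery}.
Weak topologies are also a classical source of reflexivity in models of linear logic \cite{barr,kerjean}.
\end{remark}

\begin{corollary}\label{cor:categories}
Every small category $\cc{C}$ embeds fully in a small $\Top$-category which has a Dedekind--MacNeille completion, in such a way that the finite limits and finite coproducts existing in $\cc{C}$ are preserved in the completion.
Under (M) the same holds over $\Set$, without the claim about coproducts.
\end{corollary}
\begin{proof}
Over $\Top$ let $\Sigma$ consist of the finite coproduct cocones of $\cc{C}$, and over $\Set$ let it be empty.
For large $\kappa$ the representables are tests, so $y$ lands in $\K=\K(\cc{C},\Sigma)$.
It preserves finite limits because discrete spaces are closed under them.
It preserves the coproducts in $\Sigma$ because $\K(ya,X)\cong X(a)$ and every $X\in\K$ is local.
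Now take a small dense and codense full subcategory of $\K$ containing $y\cc{C}$.
\end{proof}

\subsection{The completion theorem}

Following \cite{mz}, we call cartesian and opcartesian liftings \emph{pullbacks} and \emph{pushforwards}, and write them $c^*Q$ and $cP$.
A bifibration is a refinement system that has all of them.

\begin{theorem}\label{thm:main}
Let $\V=\Top$, or let $\V=\Set$ and assume (M).
For every small refinement system $\rs:\cc{D}\to\cc{T}$ there are fully faithful $\V$-functors $\cc{D}\to\cc{D}'\to\K$ over $\cc{T}$ such that:
\begin{enumerate}
\item $\rs':\cc{D}'\to\cc{T}$ is small and Isbell-complete;
\item $\K\to\cc{T}$ is a bifibration with bicomplete fibers, and $Z\mapsto Z^+$ is an equivalence from $\K_B$ to the reflexive presheaves on the $\rs'$-slice over $B$;
\item all pullbacks and pushforwards that exist in $\rs$ are preserved;
\item the formulas \eqref{eqn:neg}, read in $\rs'$, compute the pushforward of every $Z\in\K_A$ along every $c:A\to B$.
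\end{enumerate}
\end{theorem}
\noindent
Here $Z^+(X,c)=\K_c(X,Z)$ and $Z^-(d,Y)=\K_d(Z,Y)$, with $X$ and $Y$ ranging over $\cc{D}'$.

\begin{proof}
We first construct $\K$, using the slices of $\rs$.
Let $\cc{P}\to\cc{T}$ be the bifibration with fibers $\cc{P}_B=[(B^+)^\op,\V]$ and with
$$\cc{P}_c(X,Y)=\cc{P}_A(X,(c^+)^*Y)\qquad(c:A\to B),$$
where $c^+:A^+\to B^+$ composes with $c$.
Let $\Sigma_B$ consist of the single arrows $(P,c;d)\to(P',d)$ of $B^+$ given by opcartesian derivations $P\to P'$ over some $c$.
Choose one $\kappa$ which bounds the size of $\cc{D}$ and is large enough for every $(B^+,\Sigma_B)$.
Let $\K\subseteq\cc{P}$ be the full subcategory with fibers $\K_B=\K(B^+,\Sigma_B)$.

The functor $c^+$ maps $\Sigma_A$ into $\Sigma_B$, so $(c^+)^*$ preserves tests.
It also preserves weighted limits, and hence maps $\K_B$ into $\K_A$.
This restriction has a left adjoint, namely left Kan extension followed by reflection.
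So $\K\to\cc{T}$ is a bifibration with bibounded fibers.

For $Q\in\cc{D}$, the presheaf $Q^+$ on the $\rs$-slice is local by the universal property of opcartesian derivations, and so it is a test.
It is represented by $(Q,\id)$.
The Yoneda lemma therefore gives
$$\K_c(P^+,Y)\cong Y(P,c).$$
Taking $Y=Q^+$ shows that $(-)^+:\cc{D}\to\K$ is fully faithful.
It preserves pullbacks, since the isomorphism $(c^*Q)^+\cong(c^+)^*Q^+$ is just the universal property of $c^*Q$.
If $P\to P'$ is opcartesian over $c$ and $Y\in\K$, then locality of $Y$ gives
$$\K_d(P'^+,Y)\cong Y(P',d)\cong Y(P,c;d)\cong\K_{c;d}(P^+,Y).$$
So pushforwards are preserved too, which proves (3).

Next, choose a small full subcategory $\cc{D}'\subseteq\K$ which contains the image of $\cc{D}$, contains a dense and codense subcategory of each fiber, and is closed under pullbacks and pushforwards.
Since $\cc{T}$ is small, $\omega$ closure steps suffice.
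From now on, slices and coslices refer to $\rs'$.
Define
$$I:B^+\to\K_B,\quad(X,c)\mapsto cX,\qquad\qquad J:B^-\to\K_B,\quad(d,Y)\mapsto d^*Y.$$
The functor $I$ is the composite of a functor $\rho:B^+\to\cc{D}'_B$ with the dense inclusion $\cc{D}'_B\to\K_B$.
Moreover $\rho$ is left adjoint to the full embedding $X\mapsto(X,\id)$, so restriction of presheaves along $\rho$ is fully faithful.
The nerve of $I$ is thus a composite of two fully faithful functors, and $I$ is dense.
Dually, $J$ is codense.
Finally,
$$H_B((X,c),(d,Y))=\K_{c;d}(X,Y)\cong\K_B(cX,d^*Y),$$
and in the same way $Z^+\cong\K_B(I-,Z)$ and $Z^-\cong\K_B(Z,J-)$.
Proposition~\ref{prop:bibounded}(2) gives (1) and (2), and shows that $Z^+$ and $Z^-$ are dual.

For (4), the universal property of $cZ$ says that $(cZ)^-\cong(c^-)^*Z^-$, and dualizing gives the first formula.
The second follows because $(c^+\phi)^\bot\cong(c^-)^*(\phi^\bot)$ for every $\phi$.
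Indeed, at $(d,Y)$ both sides are the object of natural maps $\phi\to H_A(-,(c;d,Y))$.
\end{proof}

\begin{example}
Consider a Hoare Logic in which different verifications of one triple are kept distinct.
Theorem~\ref{thm:main} enlarges its assertion language without changing the commands or the verifications between old assertions.
In the enlarged system, \eqref{eqn:neg} defines a strongest postcondition for every command and every reflexive assertion, with the full universal property on verifications.
\end{example}

\subsection{Preservation of logical connectives}

A refinement system is \emph{closed monoidal} if $\cc{D}$ and $\cc{T}$ have a tensor $\mul$, a unit, and left and right residuals, all strictly preserved by $\rs$.

\begin{proposition}
If $\rs$ is closed monoidal, then in Theorem~\ref{thm:main} the underlying ordinary refinement systems of $\K$ and $\cc{D}'$ can be taken closed monoidal, with the embeddings preserving tensor, unit and residuals up to isomorphism.
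\end{proposition}
\begin{proof}
We use the slices of $\rs$.
The functors $A^+\times B^+\to(A\mul B)^+$ make $(-)^+$ lax monoidal \cite[\S3.6]{mz}.
Hence $B\mapsto\cc{P}_B$, with left Kan extensions, is a lax monoidal pseudofunctor, and its Grothendieck construction $\cc{P}$ is monoidal strictly over $\cc{T}$ \cite{mv}.
A morphism $X\mul Y\to Z$ over $e:A\mul B\to C$ is a natural family
$$X(P,c)\otimes Y(Q,d)\to Z(P\mul Q,(c\mul d);e).$$
Currying shows that $\cc{P}$ has a residual $X\backslash Z$ over $A\backslash C$.
It is the $X$-weighted limit of the presheaves
$$Z_{P,c}:(Q,d)\mapsto Z(P\mul Q,(c\mul d);\ev).$$
The functor $P\mul-$ is a left adjoint of refinement systems, so it preserves opcartesian derivations \cite[\S2.3]{mz}.
Thus $Z\mapsto Z_{P,c}$ preserves tests as well as weighted limits, and $X\backslash Z\in\K$ whenever $Z\in\K$.
The other residual is symmetric.

Since $\K$ is closed under pullbacks in $\cc{P}$, the fiberwise reflections form a reflection $\cc{P}\to\K$ over $\cc{T}$.
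Day's reflection theorem makes $\K$ closed monoidal over $\cc{T}$.
The unit of $\cc{P}$ is the representation of the unit of $\cc{D}$, and the Yoneda lemma gives $P^+\mul Q^+\cong(P\mul Q)^+$ and $P^+\backslash R^+\cong(P\backslash R)^+$.
It remains only to include these operations in the closure process defining $\cc{D}'$.
\end{proof}

\section{Phase semantics for proofs}
\label{sec:phase}

\subsection{Overview}

A phase space in the sense of Girard is a commutative monoid with a distinguished subset.
We replace the monoid by a category and the subset by a presheaf.

\begin{definition}
A \definand{phase space} over $\V$ consists of a small symmetric monoidal $\V$-category $\cc{M}$, a presheaf $\bot\in[\cc{M}^\op,\V]$, and a strong symmetric monoidal functor $L:\cc{N}\to\cc{M}$ from a small ordinary category with finite products.
Its \definand{facts} are the presheaves $X$ for which $X\to X^{\bot\bot}$ is invertible, where $X^\bot=X\multimap\bot$.
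It is \definand{idempotent} if every $X^\bot$ is a fact.
\end{definition}
\noindent
The functor $L$ selects the duplicable contexts, and matters only for the exponentials.
Negation is dualization for the pairing $H(m,n)=\bot(m\otimes n)$, with $\cc{A}=\cc{M}$ and $\cc{B}=\cc{M}^\op$.
When $\cc{M}$ is a commutative monoid, seen as a discrete category, and $\bot$ is a subset, idempotence is automatic and the facts are those of Girard.

By a \definand{multiplicative-exponential model} we mean a $*$-autonomous category $\cc{C}$, with dualizing object $o$, together with a category $\cc{N}$ with finite products and a strong symmetric monoidal functor $L:\cc{N}\to\cc{C}$ having a right adjoint $R$.
The exponential is ${!}=LR$ \cite{benton}.
It is a \definand{model of linear logic} if $\cc{C}$ also has finite coproducts, and hence finite products.

\begin{proposition}[Soundness]\label{prop:sound}
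The facts of an idempotent phase space form a bicomplete model of linear logic.
Limits and linear implications are those of presheaves, while colimits and tensor products are the double negations of those of presheaves.
\end{proposition}
\begin{proof}
The facts form a reflective subcategory $\cc{F}$.
Since $X\multimap Y^\bot\cong(X\otimes Y)^\bot$, Day's reflection theorem applies.
The presheaf $\bot$ is the negation of the unit, so it is a fact, and it is dualizing by the definition of facts.
The strong monoidal functor $n\mapsto(yLn)^{\bot\bot}$ extends by colimits to a strong monoidal functor $[\cc{N}^\op,\Set]\to\cc{F}$.
Convolution on its domain is the cartesian product, and its right adjoint sends $X$ to the underlying presheaf of sets of $X(L-)$.
\end{proof}

\noindent
For completeness we need a way to recognize categories of facts.

\begin{lemma}\label{lem:recognize}
Let $\cc{E}$ be a bicomplete $*$-autonomous $\V$-category with dualizing object $o$, and let $I:\cc{M}\to\cc{E}$ be dense and strong symmetric monoidal.
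Then $\bot=\cc{E}(I-,o)$ defines an idempotent phase space, whose facts are equivalent to $\cc{E}$ as a $*$-autonomous category.
\end{lemma}
\begin{proof}
Negation is an equivalence $\cc{E}^\op\simeq\cc{E}$, so $Jn=In\multimap o$ defines a codense functor on $\cc{M}^\op$.
We have $\bot(m\otimes n)\cong\cc{E}(Im,Jn)$, so Proposition~\ref{prop:bibounded}(2) applies.
The resulting equivalence identifies the reflection onto facts with the strong monoidal functor $-*I$.
It is therefore monoidal, and it sends $o$ to $\bot$.
\end{proof}

\subsection{The Chu construction}

Let $\K$ be a bicomplete symmetric monoidal closed $\V$-category with unit $\mathbf{1}$, and let $o\in\K$.
The objects of $\Chu(\K,o)$ are pairs $(X,X')$ equipped with a map $X\otimes X'\to o$.
The hom-object from $(X,X')$ to $(Y,Y')$ is the pullback
$$\K(X,Y)\times_{\K(X\otimes Y',\,o)}\K(Y',X').$$
Chu's theorem \cite[Appendix]{barr} says that this category is $*$-autonomous.
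Negation exchanges the two components, the dualizing object is $(o,\mathbf{1})$, and the functor
$$e:\K\to\Chu(\K,o),\qquad X\mapsto(X,X\multimap o)$$
is fully faithful and strong monoidal.
The hom-objects above are obtained from the internal homs by applying the monoidal functor $(X,X')\mapsto\K(\mathbf{1},X)$, so all of this structure is $\V$-enriched.

\begin{lemma}\label{lem:chu}
The functor $e$ is a left adjoint, and if $\K$ is bibounded then so is $\Chu(\K,o)$.
\end{lemma}
\begin{proof}
Since $-\multimap o$ turns weighted colimits into limits, weighted limits in $\Chu(\K,o)$ exist, and are computed as limits in the first component and colimits in the second.
Colimits exist by self-duality.
By the formula for hom-objects, the first projection $\Chu(\K,o)\to\K$ has left adjoint $e$ and right adjoint $X\mapsto(X,0)$, where $0$ is initial.
By self-duality, the second projection $\Chu(\K,o)\to\K^\op$ also has both adjoints.
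The two projections are jointly conservative, so Lemma~\ref{lem:transfer} applies.
\end{proof}

\subsection{The full completeness theorem}

An \definand{embedding} of models is a fully faithful strong symmetric monoidal functor $\cc{C}\to\cc{C}'$ preserving $\multimap$ and $o$, together with a fully faithful functor $\cc{N}\to\cc{N}'$ preserving finite products, such that the two commute up to isomorphism with the monoidal adjunctions.
For models of linear logic, the first functor must also preserve finite products and coproducts.

\begin{theorem}\label{thm:phase}
Every small model of linear logic embeds in the facts of an idempotent phase space over $\Top$.
Under (M), every small multiplicative-exponential model embeds in the facts of an idempotent phase space over $\Set$.
\end{theorem}
\begin{proof}
Let the model be $L:\cc{N}\rightleftarrows\cc{C}:R$.
Take $\Sigma$ and $y:\cc{C}\to\K=\K(\cc{C},\Sigma)$ as in the proof of Corollary~\ref{cor:categories}.

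If $b$ is a test, then so is $yc\multimap b\cong b(-\otimes c)$, because $-\otimes c$ preserves coproducts.
Every presheaf is a weighted colimit of representables, and every object of $\K$ is a weighted limit of tests.
It follows that $X\multimap Z\in\K$ for every presheaf $X$ and every $Z\in\K$.
By Day's reflection theorem $\K$ is symmetric monoidal closed.
The functor $y:\cc{C}\to\K$ is strong monoidal and preserves $\multimap$, since this is so in presheaves and the representables lie in $\K$.

Put $\cc{E}=\Chu(\K,yo)$ and $E=ey:\cc{C}\to\cc{E}$.
Then $E$ is fully faithful and strong monoidal, and it preserves the coproducts in $\Sigma$ because $e$ is a left adjoint.
Since $o\multimap o\cong\mathbf{1}$ in $\cc{C}$, the object $Eo\cong(yo,\mathbf{1})$ is the dualizing object of $\cc{E}$.
The comparison $E(c\multimap o)\to(Ec\multimap Eo)$ has as its components the canonical maps
$$y(c\multimap o)\to(yc\multimap yo)\qquad\text{and}\qquad yc\to y((c\multimap o)\multimap o),$$
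both of which are invertible.
So $E$ preserves negation.
By the De Morgan laws it preserves $\multimap$, and in the topological case also finite products.

By Lemma~\ref{lem:chu}, $\cc{E}$ has a small dense full subcategory.
Enlarge it to a small full monoidal subcategory $\cc{M}$ containing $E\cc{C}$, and take $EL:\cc{N}\to\cc{M}$ as the functor selecting duplicable contexts.
Lemma~\ref{lem:recognize} gives an idempotent phase space whose category of facts is equivalent to $\cc{E}$.

Under this equivalence, the adjunction $L'\dashv R'$ of Proposition~\ref{prop:sound} is given by $L'=-*EL$ and $R'X=\mathrm{Hom}(EL-,X)$.
Writing $y_{\cc{N}}$ for the Yoneda embedding of $\cc{N}$, we have a monoidal isomorphism $L'y_{\cc{N}}\cong EL$.
Its mate is the composite isomorphism
$$y_{\cc{N}}Rc=\cc{N}(-,Rc)\cong\cc{C}(L-,c)\cong\mathrm{Hom}(EL-,Ec)=R'Ec.$$
So $(E,y_{\cc{N}})$ is an embedding of models.
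\end{proof}

\noindent
We can apply the theorem to the syntactic model, in which proofs are taken modulo the equations valid in all models.

\begin{corollary}[Full completeness]
There are an idempotent phase space over $\Top$ and a valuation of the atoms with the following property.
For all formulas $A$ and $B$ of propositional linear logic, interpretation is a bijection from the proofs of $A\vdash B$ to the continuous natural transformations between the facts interpreting $A$ and $B$.
\end{corollary}

\begin{remark}
Embeddings into Chu categories built over presheaves are due to Hyland \cite{hyland}, and Shulman \cite{shulman} showed how to make them preserve chosen connectives.
Those results provide a bicomplete $*$-autonomous target.
What Theorem~\ref{thm:phase} adds is a small dense subcategory of the target, which is what makes it a category of facts.
Theorem~\ref{thm:rel} will show that for the relational model, with its additives, no unenriched bicomplete target has one.
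\end{remark}

\section{Obstructions to completion}
\label{sec:obstructions}

The three arguments of this section have a common form.
We find a point which is defined by its behavior under all observations, and an observation which is defined by its behavior on all points, and we compute their composite in two ways.
The first two arguments are relatives of the double limit criterion of functional analysis \cite{grothendieck}.

\subsection{Measurable cardinals}

\begin{proposition}\label{prop:collapse}
Let $\mu$ be $\omega$ or a measurable cardinal, and let $H$ be an idempotent pairing over $\Set$ whose values all have cardinality less than $\mu$.
Then every value of $H$ has at most one element, and $\Refl(H)$ is a preorder.
\end{proposition}
\begin{proof}
Fix a nonprincipal $\mu$-complete ultrafilter on $\mu$.
It contains every final segment.
A $\mu$-sequence in a set of size less than $\mu$ is constant on some member of the ultrafilter.
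We write $\lim$ for that constant value, and note that $\lim$ commutes with all functions between such sets.

Let $0,1\in H(a,b)$.
The presheaf $\phi=H(-,b)^\mu$ is the dual of a coproduct of $\mu$ copies of $\cc{B}(b,-)$, so it is reflexive.
Define $m_i\in\phi(a)$ by $m_i(j)=1$ for $j<i$ and $m_i(j)=0$ otherwise.
The assignment $g\mapsto\lim_ig(m_i)$, for $g:\phi\to H(-,d)$, is natural in $d$.
By reflexivity there is $x\in\phi(a)$ such that
$$g(x)=\lim\nolimits_ig(m_i)\qquad\text{for all such }g.$$
Taking the projections for $g$ gives $x(j)=1$ for every $j$.
Taking the natural map $\lim:\phi\to H(-,b)$ for $g$ then gives $1=0$.
So the values of $H$ have at most one element, and hence so do the values of every dual.
\end{proof}

\begin{example}\label{ex:linear}
Consider the refinement system of contexts and linear substitutions of \cite{mz}, for the multiplicative-additive fragment and with proofs taken modulo cut elimination and the usual conversions.
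A sequent has finitely many cut-free proofs, and $p\otimes p\vdash p\otimes p$ has two inequivalent ones.
By the case $\mu=\omega$, this system is not Isbell-complete over $\Set$.
\end{example}

\begin{theorem}\label{thm:dichotomy}
Over $\Set$, the following are equivalent:
\begin{enumerate}
\item (M) holds;
\item some small category which is not a preorder has a Dedekind--MacNeille completion;
\item every small refinement system embeds fully faithfully in an Isbell-complete one;
\item every small multiplicative-exponential model embeds in the facts of an idempotent phase space.
\end{enumerate}
If they fail, the Isbell-complete refinement systems are exactly the faithful functors between small categories.
\end{theorem}
\begin{proof}
Statement (1) implies the others by Corollary~\ref{cor:categories} and Theorems~\ref{thm:main} and~\ref{thm:phase}.
If (M) fails, Proposition~\ref{prop:collapse} applies to every idempotent pairing.
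Applied to hom-functors, it refutes (2).
Applied to $H_B$, which has each $\cc{D}_c(P,Q)$ with $Q\refs B$ among its values, it shows that Isbell-complete systems are faithful, and so refutes (3).
It also shows that the facts always form a preorder, so that the relational model on countable sets refutes (4).
Faithful systems are Isbell-complete because their dualization is a Galois connection.
\end{proof}

\begin{remark}
Proposition~\ref{prop:collapse} is close to the theorem of Gabriel and Ulmer that a category and its opposite are both locally presentable only if it is a preorder \cite[Theorem~1.64]{ar}.
Geiß, Pützstück and Ramzi have recently shown that a strengthening of that theorem is equivalent to the existence of a proper class of measurable cardinals \cite{gpr}, so we claim little novelty for this direction of Theorem~\ref{thm:dichotomy}.
It does explain why the base $\Top$ could not be replaced by a locally presentable one.
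Over such a base, presheaf categories are locally presentable.
The ordinary category underlying $\Refl(H)$, for idempotent $H$, is then reflective in a locally presentable category, and so is its opposite.
It is therefore bibounded over $\Set$, and it is a preorder if (M) fails.
\end{remark}

\begin{example}
The bound in Proposition~\ref{prop:collapse} is exact.
Fix an infinite cardinal $\kappa$.
Let $\cc{G}$ be the category of the sets $\kappa^n$, for $n<\omega$, with the maps generated under composition and tupling by projections, constants, and the operation $\delta(x,y,z,w)$ which returns $z$ if $x=y$ and $w$ otherwise.
In $\Chu(\Set,1)=\Set\times\Set^\op$, let $\cc{M}$ have as objects the unit $(1,1)$ and the pairs $(\emptyset,\kappa^n)$, and as morphisms those whose second component lies in $\cc{G}$.
Any two non-unit objects have tensor product $(\emptyset,1)$, so $\cc{M}$ is a monoidal subcategory, of size $\kappa$.
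Let $\bot$ be the nerve of the dualizing object $(1,1)$, so that $\bot(\emptyset,\kappa^n)=\kappa^n$, and let $\cc{N}$ be trivial.

The nerve of $(P,Q)$ has the values $P$ and $(\kappa^n)^Q$.
So $\cc{M}$ is dense provided that every map $t:\kappa^Q\to\kappa$ commuting with constants and with $\delta$ is evaluation at a point.
The Boolean operations are definable from $\delta$ and constants, so $\{S\subseteq Q\mid t(1_S)=1\}$ is an ultrafilter.
Since $\delta(f,\alpha,1,0)$ is the characteristic function of $f^{-1}(\alpha)$, we have $t(f)=\alpha$ exactly when $f^{-1}(\alpha)$ belongs to this ultrafilter.
Hence the ultrafilter is $\kappa^+$-complete, and $t$ is an evaluation if it is principal.

By Lemma~\ref{lem:recognize} and Proposition~\ref{prop:collapse}, this phase space is idempotent if and only if there is no measurable cardinal above $\kappa$.
For $\kappa=\omega$ we obtain one explicit countable phase space whose idempotence is equivalent to the nonexistence of measurable cardinals.
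\end{example}

\subsection{Additives need topology}

\begin{theorem}\label{thm:rel}
Let $\cc{C}$ be a category with finite biproducts and an object $r$ such that $\id_r+\id_r=\id_r\neq0$.
No functor from $\cc{C}$ to a bibounded ordinary category is faithful and preserves finite products and coproducts.
In particular, the relational model of linear logic does not embed in the facts of any idempotent phase space over $\Set$.
\end{theorem}
\begin{proof}
Suppose that a functor $\cc{C}\to\K$ preserves finite products and coproducts, with $\K$ bibounded.
Write $r$ also for the image of $r$, and $0,1:r\to r$ for the images of $0$ and $\id_r$.
The diagonal $r\to r+r$ makes each $\K(r,W)$ a semilattice, naturally in $W$.
The codiagonal $r\times r\to r$ does the same for each $\K(W,r)$.
In both of the resulting orders on $\K(r,r)$ we have $0\leq1$.

Let $\cc{B}$ be a small dense and codense full subcategory containing $r$, and let $\lambda$ be an infinite regular cardinal larger than all its hom-sets.
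A monotone $\lambda$-sequence in a poset of size less than $\lambda$ is eventually constant.
Let $X\to r^\lambda$ be the joint equalizer of the pairs $\pi_j\vee\pi_k$ and $\pi_j$, for $j<k$.
Thus $\K(W,X)$ is the set of weakly decreasing $\lambda$-sequences in $\K(W,r)$.
For $d\in\cc{B}$, taking the eventual value is a map $\K(d,X)\to\K(d,r)$, natural in $d$.
By density it is induced by a morphism $q:X\to r$.

Let $m_i:r\to X$ have $j$th coordinate $1$ for $j<i$ and $0$ otherwise.
Then $qm_i=0$.
The sequence $(m_i)$ is weakly increasing in $\K(r,X)$, as one checks by composing with the jointly monic projections.
So for every $f:X\to d$ with $d\in\cc{B}$, the sequence $(fm_i)$ has an eventual value, naturally in $d$.
By codensity there is $x:r\to X$ such that $fx$ is always that value.
Taking $f=\pi_j$ shows that all coordinates of $x$ are $1$, whence $qx=1$.
Taking $f=q$ gives $qx=0$.
So the functor is not faithful.
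For the last assertion, let $r$ be a singleton and use Proposition~\ref{prop:bibounded}(1).
\end{proof}

\subsection{Equalizers and coequalizers}

One might hope to add coequalizers to Corollary~\ref{cor:categories}.
The obstacle is graph-theoretic.
In the product $G\times G'$ of two simple graphs, $(i,k)$ is adjacent to $(j,l)$ when $i$ is adjacent to $j$ and $k$ is adjacent to $l$.
Rinot proved the following strong failure of Hedetniemi's conjecture \cite[Corollary~1]{rinot}: \emph{if $V=L$, then for every infinite successor cardinal $\theta$ there are graphs $G$ and $G'$ of chromatic number $\theta$ whose product is countably chromatic.}

A \definand{marked graph} is a directed multigraph together with a set of \emph{marks}, and a function from loops to marks which takes at most one value.
Morphisms preserve all this structure.
The countable marked graphs form an essentially small category with finite limits and colimits, since they are the countable models of a finite essentially algebraic theory.

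\begin{theorem}\label{thm:hedetniemi}
Assume $V=L$, and let $\V$ be $\Set$ or $\Top$.
No functor from countable marked graphs to a bibounded $\V$-category is faithful and preserves finite limits and colimits.
\end{theorem}
\begin{proof}
The functors taking vertices, edges, loops and marks are represented by finite marked graphs $v$, $e$, $\ell$ and $a$.
They fit into a diagram
$$v\rightrightarrows e\to\ell\leftarrow a$$
in which $\ell$ is the coequalizer, and the two composites $a\to\ell\rightrightarrows\ell+\ell$ agree.
We build a diagram of the dual kind,
$$v'\leftleftarrows e'\leftarrow\ell'\to a'.$$
Let $v'$ have vertex set $\omega$, one edge for each ordered pair of vertices, and one mark.
Let $e'$ be $v'\times v'$ with the loops at the vertices $(n,n)$ removed, equipped with its two projections.
Their equalizer $\ell'$ has one mark and no loops.
Let $a'$ have one vertex, one loop, and marks $0$ and $1$, the loop being marked $0$.
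Since $\ell'$ has no loops, there is a morphism $\ell'\to a'$ sending its mark to $1$.
The two composites $\ell'\times\ell'\rightrightarrows\ell'\to a'$ agree.

Now suppose given a functor to a bibounded $\K$ which preserves finite limits and colimits, and omit it from the notation.
If $W\in\K$ admits a map $\ell\to W$, then the composite $\sigma_W:a\to\ell\to W$ does not depend on that map.
Dually, if $W$ admits a map $W\to\ell'$, then the composite $\tau_W:W\to\ell'\to a'$ does not depend on that map.
By construction, $\sigma_{a'}$ and $\tau_a$ are the images of the distinct morphisms $0,1:a\to a'$.
We shall show that $\sigma_{a'}=\tau_a$.

Let $\cc{B}$ be a small dense and codense full subcategory containing the eight objects above.
By Rinot's theorem, there are graphs $G$ and $G'$ whose chromatic numbers exceed the sizes of all hom-sets of $\cc{B}$, and a proper coloring $\chi:G\times G'\to\omega$.
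Orient the edges of $G$ and $G'$ arbitrarily.
Let $X\in\K$ be the colimit which glues copies of $e$ along copies of $v$ in the pattern of $G$.
Dually, let $Y$ be the limit of copies of $e'$ and $v'$ in the pattern of $G'$.

For vertices $i$ of $G$ and $k$ of $G'$, the color $\chi(i,k)$ is a map $v\to v'$.
For edges $i\to j$ and $k\to l$, there is an edge
$$(\chi(i,k),\chi(i,l))\longrightarrow(\chi(j,k),\chi(j,l))$$
in $e'$, because $\chi(i,k)\neq\chi(j,l)$.
This edge is a map $e\to e'$.
Pairs of colors likewise give the maps $e\to v'$ and $v\to e'$ needed for an edge and a vertex.
All these maps are compatible with sources and targets, so they define a morphism $m:X\to Y$.

Any $f:X\to d$ with $d\in\cc{B}$ colors the vertices of $G$ by maps $v\to d$.
Some edge has both ends of the same color, which gives a map $\ell\to d$.
So $\sigma_d$ is defined whenever $\K(X,d)$ is nonempty.
The maps
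$$\K(X,d)\to\K(a,d),\qquad f\mapsto\sigma_d$$
are constant, hence continuous, and they are natural in $d$.
By codensity there is $x:a\to X$ with $fx=\sigma_d$ for every such $f$.
Dually, by density there is $q:Y\to a'$ with $qg=\tau_d$ for every $g:d\to Y$ with $d\in\cc{B}$.
Therefore
$$\sigma_{a'}=(qm)x=q(mx)=\tau_a,$$
and the functor is not faithful.
\end{proof}

\begin{remark}
Two questions are left open.
We do not know whether large cardinals allow all finite limits and colimits to be preserved over $\Top$.
And although Theorem~\ref{thm:rel} excludes the relational model, we do not know whether, under (M), the \emph{syntactic} model of linear logic with additives embeds in the facts of an idempotent phase space over $\Set$.
\end{remark}

\end{document}
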